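\documentclass{scrartcl}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\fA}{\mathcal{A}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\depth}{\mathrm{depth}}

\title{The diameter of caterpillar associahedra, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berendsohn proved that the associahedron of a caterpillar with $n$ spine vertices and $m$ legs has diameter $\Theta(n + m \cdot (H+1))$, where $H$ is the entropy of the distribution of the legs along the spine. We give a short proof of this theorem from first principles.

For the lower bound, we show that $d$ rotations lead to only $2^{n+m+4d}$ search trees up to symmetry, and compare this number with a multinomial coefficient. No projections, alternation numbers or lower bounds for dynamic binary search trees are needed. For the upper bound, we straighten the search tree into a chain and collect all legs in one sweep.
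\end{abstract}

\section{Introduction}

The binary search trees (BSTs) on a fixed set of keys, linked by rotations, form the skeleton of a polytope, the associahedron. Its diameter is linear in the number of keys~\cite{CW82} and is known exactly~\cite{STT88,Pou14}. Carr and Devadoss~\cite{CD06} attached such a polytope $\fA(G)$ to every connected graph $G$. Its vertices are the \emph{search trees on $G$} and its edges are \emph{rotations} (both are defined in Section~\ref{sec:prelims}). The diameter $\delta(\fA(G))$ is thus the number of rotations needed, in the worst case, to get from one search tree on $G$ to another. BSTs are the case where $G$ is a path.

A \emph{caterpillar} $G$ is obtained from a path $s_1, \dots, s_n$, the \emph{spine}, by attaching $m_i \ge 0$ leaves, the \emph{legs} of $s_i$, to each $s_i$. We write $m = m_1 + \dots + m_n$ for the number of legs, $N = n+m$ for the number of vertices, and
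\[
	H = \sum_{i \colon m_i > 0} \frac{m_i}{m} \log \frac{m}{m_i}
\]
for the entropy of the leg distribution. Logarithms are binary, and $H = 0$ if $m=0$. We give a new proof of the following theorem of Berendsohn~\cite{Ber22}, with explicit constants.

\begin{theorem}\label{p:main}
	Every caterpillar $G$ with $N \ge 2$ vertices satisfies
	\[
		\tfrac{1}{12} (N + mH) \;\le\; \delta(\fA(G)) \;\le\; 6N + 2mH.
	\]
	In particular, $\delta(\fA(G)) \in \Theta(n + m \cdot (H+1))$.
\end{theorem}

The lower bound in~\cite{Ber22} takes several steps. It constructs an access sequence for which Wilber's first bound~\cite{Wil89} is large, relates that bound to the entropy through optimal static BSTs~\cite{Meh75}, and transfers it to rotation distance using the projections and alternation numbers of Cardinal, Langerman and P\'erez-Lantero~\cite{CLP18}. We replace all of these steps with one counting lemma (Section~\ref{sec:lower}). Disjoint rotations commute, so a rotation carries only a constant amount of information, provided that we do not distinguish between legs of the same spine vertex. On the other hand, the legs can be ordered in $m!/(m_1! \cdots m_n!)$ distinguishable ways, and this is where the entropy comes from.

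Our upper bound (Section~\ref{sec:upper}) keeps the plan of~\cite{Ber22}: lift the legs above the spine, rebalance the spine, and push the legs back down. The simplification is in the first step. There,~\cite{Ber22} interleaves Cleary's restricted rotations~\cite{Cle02} with a cleanup procedure, whereas we make a single pass along a chain. Neither half of our proof relies on an outside result.

\paragraph{Related work.}
The idea behind our lower bound is due to Sleator, Tarjan and Thurston~\cite{STT92}. They encoded sequences of local transformations of bounded-degree structures with a constant number of bits per step, by disregarding the order of independent steps, and derived $\Omega(n \log n)$ distance bounds. Lemma~\ref{p:count} is a version of their bound for search trees on caterpillars, where degrees are unbounded; we prove it by a direct induction. Encoding arguments were applied to dynamic BSTs by Blum, Chawla and Kalai~\cite{BCK03} and by Kujala and Elomaa~\cite{KE08}.

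The earlier $\Omega(N \log N)$ bounds for associahedra of trees~\cite{CLP18} and of graphs of pathwidth two~\cite{CPV22} also rest on projections and alternation numbers. We are not aware of a previous counting proof of Theorem~\ref{p:main}. For more on search trees on graphs, see the thesis~\cite{Ber24}.

\section{Preliminaries}\label{sec:prelims}

In this section, $G$ is any connected graph with $N$ vertices. The vertices of a rooted tree are called \emph{nodes}, and the root has depth one. A \emph{chain} is a rooted tree in which no node has two children. We list the nodes of a chain from top to bottom.

\paragraph{Search trees on graphs.}
A \emph{search tree} on $G$ consists of a root $r \in V(G)$ whose child subtrees are search trees on the components of $G - r$, one for each component. Given a search tree, let $K(x)$ be the set consisting of $x$ and its descendants. Then $G[K(x)]$ is connected, and
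\begin{equation}\label{eq:child}
	\text{$c$ is a child of $p$} \iff \text{$K(c)$ is a component of $G[K(p)] - p$}.
\end{equation}
In particular, the sets $K(x)$ determine the tree.

Let $c$ be a child of $p$. The \emph{rotation} of the edge $(p,c)$ puts $c$ in the place of $p$, makes $p$ a child of $c$, and hands over to $p$ those child subtrees of $c$ that contain a neighbor of $p$ in $G$. The new sets are
\begin{equation}\label{eq:rot}
	K'(c) = K(p), \qquad K'(p) = \text{the component of $G[K(p)] - c$ containing $p$},
\end{equation}
and $K'(x) = K(x)$ for all other nodes $x$. Rotating $(c,p)$ undoes the rotation.

By \eqref{eq:child} and \eqref{eq:rot}, the sets $K(p)$ and $K(c)$ alone decide whether $(p,c)$ can be rotated and what the effect is, and no other set is changed. This gives the following.

\begin{observation}\label{p:commute}
	Two consecutive rotations with no node in common can be exchanged without changing the resulting tree.
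\end{observation}

\paragraph{Chains.}
The next lemma carries the argument of Culik and Wood for BSTs~\cite{CW82} over to arbitrary graphs. Its last statement is also implied by~\cite{MP15}.

\begin{lemma}\label{p:chain}
	Let $v \in V(G)$. Every search tree on $G$ can be turned into a chain ending in $v$ with at most $N-1$ rotations. Moreover, $\delta(\fA(G)) \ge N-1$.
\end{lemma}
\begin{proof}
	As long as the path from the root to $v$ misses some node, there is a node $c$ off the path whose parent $p$ is on it. Rotating $(p,c)$ inserts $c$ into the path just above $p$, and removes nothing from it. After at most $N-1$ such rotations, the path contains all nodes.

	The depth of $v$ is the number of sets $K(x)$ containing $v$. By \eqref{eq:rot}, a rotation replaces only one member of this family of sets, so it changes the depth of $v$ by at most one. Hence $N-1$ rotations are needed to get from a search tree with root $v$ to a chain ending in $v$.
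\end{proof}

\section{Search trees on caterpillars}\label{sec:structure}

From now on, $G$ is the caterpillar of Theorem~\ref{p:main}. Fix a search tree on $G$. A leg of $s_i$ is \emph{bound} if it is a child of $s_i$, in which case it has no children itself.

Each child subtree of a node $x$ contains a neighbor of $x$ in $G$. So a leg has at most one child, and each child subtree of $s_i$ contains $s_{i-1}$, contains $s_{i+1}$, or is a bound leg of $s_i$. Counting the parent as well, we obtain:

\begin{observation}\label{p:degree}
	In a search tree on $G$, a leg has at most two neighbors, and a spine node has at most three neighbors besides its own bound legs.
\end{observation}

\paragraph{Special search trees.}
We borrow two kinds of trees from~\cite{Ber22}. Let $S$ be a search tree on the spine (that is, a BST), and let $\pi$ be an ordering of the legs. The tree $A(S,\pi)$ consists of the chain $\pi$ with $S$ attached below its last node. The tree $B(S)$ is $S$ with all legs added as bound legs. Both are search trees on $G$.

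Let $P$ be the chain $s_n, \dots, s_1$. It is the only search tree on the spine that is a chain ending in $s_1$, since each set $K(x)$ of such a chain is an interval containing $s_1$.

\section{Upper bound}\label{sec:upper}

We show that all search trees are close to one tree $B(S)$. First, we lift the legs.

\begin{lemma}\label{p:lift}
	Every search tree on $G$ can be turned into $A(P,\pi)$, for some ordering $\pi$, with at most $2N$ rotations.
\end{lemma}
\begin{proof}
	Use Lemma~\ref{p:chain} to reach a chain $x_1, \dots, x_N$ with $x_N = s_n$. Each suffix of this chain induces a connected subgraph containing $s_n$. Therefore the spine nodes appear in the order $s_1, \dots, s_n$, and the legs of each $s_i$ appear before $s_i$.

	Let $x_h = s_1$. For $h \le k \le N$, let $s_j$ be the last spine node among $x_1, \dots, x_k$, and define a tree $T_k$ as follows. The legs among $x_1, \dots, x_k$ form a chain at the top, in that order. Next comes $s_j$, and its child subtrees are the two (possibly empty) chains
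	\[
		s_{j-1}, \dots, s_1 \qquad \text{and} \qquad x_{k+1}, \dots, x_N.
	\]
	Then $T_h$ is our chain and $T_N$ has the form $A(P,\pi)$. For $k < N$, rotating $(s_j, x_{k+1})$ turns $T_k$ into $T_{k+1}$. Indeed, if $x_{k+1}$ is a leg, then the subtree $x_{k+2}, \dots, x_N$ contains $s_{j+1}$ and is handed over to $s_j$. Otherwise $x_{k+1} = s_{j+1}$, and that subtree contains no neighbor of $s_j$, so it stays with $s_{j+1}$. Both phases use fewer than $N$ rotations.
\end{proof}

The second step is the same as in~\cite{Ber22}, with the weight-balanced BST analyzed by Mehlhorn~\cite{Meh75} as the target. We include the short proof.

\begin{lemma}\label{p:push}
	There is a search tree $S$ on the spine such that, for every $\pi$, the tree $A(P,\pi)$ can be turned into $B(S)$ with at most $N + mH$ rotations.
\end{lemma}
\begin{proof}
	Give $s_i$ the weight $m_i$. Build $S$ recursively, choosing as the root of each interval the first vertex at which the prefix weight reaches half the weight of the interval. Every subtree then weighs at most half as much as the subtree of its parent, so $\depth_S(s_i) \le 1 + \log(m/m_i)$ whenever $m_i > 0$.

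	By Lemma~\ref{p:chain}, applied to the spine with $v = s_1$, at most $n-1$ rotations turn $S$ into $P$. Performed in reverse, they turn $A(P,\pi)$ into $A(S,\pi)$. Now take the legs one at a time, lowest first, and rotate each with its only child until it is bound. A leg of $s_i$ moves down the path from the root of $S$ to $s_i$, which takes $\depth_S(s_i)$ rotations. We arrive at $B(S)$, and the number of rotations is at most
	\[
		n + \sum_{i \colon m_i > 0} m_i \Bigl(1 + \log \frac{m}{m_i}\Bigr) = N + mH. \qedhere
	\]
\end{proof}

By Lemmas~\ref{p:lift} and~\ref{p:push}, every search tree is within $3N + mH$ rotations of the same tree $B(S)$. Hence $\delta(\fA(G)) \le 6N + 2mH$.

\section{Lower bound}\label{sec:lower}

We first bound the number of essentially different trees that $d$ rotations can produce, and then exhibit many different trees.

\subsection{Counting nearby search trees}

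A \emph{symmetry} is a permutation of $V(G)$ that fixes the spine vertices and permutes the legs of each $s_i$ among themselves. The symmetries form a group of $M = m_1! \cdots m_n!$ automorphisms of $G$, so they map search trees to search trees and rotations to rotations. Two search trees have the same \emph{type} if a symmetry maps one to the other. At most $M$ trees have any given type.

A rotation in a sequence is \emph{initial} if it shares no node with any earlier rotation. For $X \subseteq V(G)$, the sequence is \emph{$X$-anchored} if each of its initial rotations involves a node of $X$. All sequences are $V(G)$-anchored; smaller sets $X$ only serve the induction.

\begin{lemma}\label{p:count}
	Let $T$ be a search tree on $G$, let $X \subseteq V(G)$, and let $d \ge 0$ be an integer. The trees obtained from $T$ by $X$-anchored sequences of at most $d$ rotations have at most $2^{|X|+4d}$ different types.
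\end{lemma}
\begin{proof}
	We use induction on $|X| + 2d$. If $d = 0$ or $X = \emptyset$, then only the empty sequence qualifies, because a first rotation is always initial. Otherwise, fix a node $x \in X$, choosing a leg if $X$ contains one. There are two kinds of sequences.

	\emph{No initial rotation involves $x$.} These sequences are $(X \setminus \{x\})$-anchored, so by induction they yield at most $2^{|X|+4d-1}$ types.

	\emph{Some initial rotation involves $x$ and another node $y$.} By Observation~\ref{p:commute}, we can move this rotation to the front. So $y$ is a neighbor of $x$ in $T$; let $T^y$ be the result of rotating the edge between them. The remaining rotations form an $(X \cup \{y\})$-anchored sequence, since a rotation that has only now become initial must involve $x$ or $y$. The final type therefore lies in the set $\fT_y$ of types obtained from $T^y$ by $(X \cup \{y\})$-anchored sequences of at most $d-1$ rotations. By induction,
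	\[
		|\fT_y| \le 2^{|X|+1+4(d-1)} = 2^{|X|+4d-3}.
	\]

	Suppose that $y$ and $z$ are both bound legs of $x$ in $T$. Then $x$ is a spine node, so $X$ contains no legs. The symmetry exchanging $y$ and $z$ thus fixes both $T$ and $X$. It maps $T^y$ to $T^z$ and $X \cup \{y\}$ to $X \cup \{z\}$, which shows $\fT_y = \fT_z$. By Observation~\ref{p:degree}, there are consequently at most four distinct sets $\fT_y$. In total, the number of types is at most
	\[
		2^{|X|+4d-1} + 4 \cdot 2^{|X|+4d-3} = 2^{|X|+4d}. \qedhere
	\]
\end{proof}

\subsection{Counting leg orderings}

Write $\delta = \delta(\fA(G))$. The $m!$ trees $A(P,\pi)$ have at least $m!/M$ different types, and all of them are within $\delta$ rotations of any fixed search tree. Apply Lemma~\ref{p:count} with $X = V(G)$ and $d = \delta$. Using $m! \ge (m/e)^m$ and $m_i! \le m_i^{m_i}$ (where $0^0 = 1$), we get
\begin{equation}\label{eq:final}
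	2^{N + 4\delta} \;\ge\; \frac{m!}{M} \;\ge\; e^{-m} \, \frac{m^m}{m_1^{m_1} \cdots m_n^{m_n}} \;=\; e^{-m} \, 2^{mH} \;\ge\; 2^{mH - 2N}.
\end{equation}
Hence $N + mH \le 4\delta + 4N$. By Lemma~\ref{p:chain} and $N \ge 2$, we also have $N \le 2(N-1) \le 2\delta$. So $N + mH \le 12\,\delta$, and Theorem~\ref{p:main} is proved.

\section{Conclusion}

Up to a constant factor and an additive linear term, the diameter of a caterpillar associahedron is the number of bits needed to describe an ordering of the legs up to symmetry. The symmetries cannot be ignored: a star has at least $m!$ search trees, but its associahedron has linear diameter.

Unlike the proof in~\cite{Ber22}, ours does not name a pair of distant trees, and it gives no bound for an individual ordering $\pi$. It shows instead that distant trees are typical. For any search tree $T$, Lemma~\ref{p:count} and the estimate of $m!/M$ in \eqref{eq:final} imply that $A(P,\pi)$ is within $d$ rotations of $T$ for at most a $2^{4d+3N-mH}$ fraction of the orderings $\pi$. So for all but a $2^{-N}$ fraction of them, the distance from $T$ exceeds $mH/4 - N$.

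\end{document}
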